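\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[The operator-valued monotonic Central Limit Theorem]
{A Binomial Proof of the Central Limit Theorem for Monotonic Independence over a C$^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\bx}{\gB_+\langle\xi\rangle}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{abstract}
The paper gives a short proof of Popa's Central Limit Theorem for
operator-valued monotonic independence. Adding a summand acts on
polynomials as $1+D$, where $D$ lowers the degree, and the theorem
follows from the binomial expansion of $(1+D)^N$. No partitions,
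cumulants or analytic transforms are needed. The resulting formula for
the operator-valued arcsine law also yields its positivity.
\end{abstract}

\maketitle

\section{Introduction}

For the monotonic independence of Y. G. Lu \cite{Lu} and N. Muraki
\cite{Muraki}, the role of the Gaussian is played by the arcsine law.
The operator-valued notion was introduced by M. Skeide \cite{Skeide} and
developed by M. Popa, who proved the corresponding Central Limit Theorem
(\cite{Popa}, Theorem 5.3): normalized sums of centered, identically
distributed, monotonically independent elements converge in moments, and
the limit depends only on the variance. We give a simpler proof of this
theorem, in its full generality.

The proof in \cite{Popa} attaches a non-crossing partition to each tuple
of indices, shows that the partition determines the mixed moment, and
then counts tuples. Belinschi, Popa and Vinnikov refined the count to a
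recurrence over non-crossing pair partitions (\cite{BPV}, Theorem 2.5).
In the scalar case, Saigo \cite{Saigo} found a quick way of counting,
which starts from a general theorem reducing the problem to pair
partitions. The simplest operator-valued proof known to us is that of
Hasebe and Saigo (\cite{HS2}, Theorem 3.6, following \cite{HS1}). It is
immediate once monotone cumulants are available, but these require three
earlier results: the polynomial dependence of the moments on the number
of summands, the additivity of cumulants over identically distributed
summands, and the moment-cumulant formula. There are also analytic
approaches, through Loewner chains \cite{Jekel} and the Lindeberg method
\cite{ABT}. They give quantitative estimates, but use boundedness and
positivity, which the theorem in \cite{Popa} does not assume.

The proof below needs none of these preparations. Removing the
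\emph{last} summand is a linear operation on polynomials, and it is the
same operation at each step. Its powers are given by the binomial
theorem, and after normalization at most one term survives.

The ingredients have precedents, and our contribution is to combine them
into a direct proof. The operation in question is an algebraic,
operator-valued form of the Markov transition operator of Franz and
Muraki \cite{FM}. The expansion which produces it is the one behind the
formula $\gH_{X+Y}=\gH_X\circ\gH_Y$ (\cite{Popa}, Theorem 3.7; see also
\cite{HS2}, Section 4). Its leading part, the contraction of two
neighboring letters, is the counting step of \cite{Saigo}, and our
formula for the limit solves the second-order case of a differential
equation in \cite{HS2}; compare also the exponentials in \cite{EP}.
Expanding a power and comparing degrees is the mechanism of
Sch\"urmann's limit theorem for graded coalgebras (\cite{Sch}; see the
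account in \cite{CP}). Powers of operators were applied to scalar
monotonic limit theorems, through the Chernoff product formula, in
\cite{AW}.

There are three further sections. The second section fixes the
definitions, and the third contains the proof of the theorem. The
fourth, which is not needed for that proof, obtains the positivity of the
limit without the Fock bimodules of \cite{Popa}.

\section{Preliminaries}

Let $\gA$ be a complex algebra, $\gB$ a subalgebra which is a
C$^*$-algebra, and $\Phi:\gA\lra\gB$ a \emph{conditional expectation},
that is, a linear $\gB$-bimodule map equal to the identity on $\gB$.
Neither positivity nor continuity of $\Phi$ is assumed. We take $\gA$
and $\gB$ to have a common unit. If they do not, we adjoin one and put
$\Phi(1)=1$; it serves only to denote omitted coefficients, as in the
moment $\Phi(X^2)$.

We write $\bx=\bigoplus_{m\geq0}\gB^{\otimes(m+1)}$ for the algebra of
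non-commutative polynomials in a symbol $\xi$ with coefficients in $\gB$.
Its $m$-th summand is spanned by the \emph{monomials of degree $m$},
\begin{equation}\label{monomial}
f=b_0\xi b_1\xi\cdots\xi b_m,\qquad b_0,\dots,b_m\in\gB .
\end{equation}
For $X\in\gA$, the element $f(X)$ is obtained by substituting $X$ for
$\xi$. In particular, $f(0)$ is the constant term of a polynomial $f$.
The map $f\mapsto\Phi(f(X))$ records all the $\gB$-valued moments of $X$
and is called its \emph{distribution}.

Given a sequence $(X_i)_{i\geq1}$ in $\gA$, let $\gA_i$ be the algebra of
all $f(X_i)$ with $f(0)=0$. It is a $\gB$-bimodule. A \emph{word} is a
product $a_1\cdots a_n$ with $a_r\in\gA_{i_r}$ and $i_r\neq i_{r+1}$.
The factor $a_r$ is a \emph{peak} if its index is larger than those of
its neighbors, and an \emph{interior} peak if moreover $1<r<n$.

\begin{defn}\label{indep}
The sequence $(X_i)_{i\geq1}$ is \emph{monotonically independent over
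$\gB$} if every word satisfies:
\begin{enumerate}
\item[(a)] $\Phi(a_1\cdots a_n)=\Phi(a_1\cdots a_{r-1}\Phi(a_r)a_{r+1}\cdots a_n)$
whenever $a_r$ is an interior peak;
\item[(b)] $\Phi(a_1\cdots a_n)=\Phi(a_1)\cdots\Phi(a_n)$ whenever
$i_1>\dots>i_r<\dots<i_n$ for some $1\leq r\leq n$.
\end{enumerate}
\end{defn}

These conditions are contained in Definition 2.1 of \cite{Popa}. Later
papers, such as \cite{HS2}, take the following consequence as the
definition.

\begin{lemma}\label{peak}
For a monotonically independent sequence, the identity in \emph{(a)}
holds for every peak, interior or not.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so by symmetry it suffices to show that
\[
\Phi(a_1\cdots a_n)=\Phi(a_1)\Phi(a_2\cdots a_n)\qquad\text{if } i_1>i_2 .
\]
If there is no interior peak, (b) applies to both sides. Otherwise let
$a_s$ be one. Then $s\geq3$, so (a) allows us to replace $a_s$ by
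$\Phi(a_s)$ on both sides. Absorb $\Phi(a_s)$ into $a_{s-1}$, and merge
the result with $a_{s+1}$ if their indices agree. The new word is shorter
and still begins with the indices $i_1>i_2$, so we conclude by induction
on $n$.
\end{proof}

\section{Central limit theorem}

Throughout this section, $(X_i)_{i\geq1}$ is a monotonically independent
sequence whose terms have the same distribution $\mu$. We put $S_0=0$,
$S_N=X_1+\dots+X_N$ and $\eta(b)=\mu(\xi b\xi)$.

Let $f$ be the monomial \eqref{monomial} and $J\subseteq\{1,\dots,m\}$.
A \emph{run} of $J$ is a maximal set of consecutive integers in $J$. For
each run $\{p,\dots,q\}$, replace the segment
$\xi b_p\xi\cdots b_{q-1}\xi$ of $f$, from the $p$-th to the $q$-th
letter $\xi$, by its image under $\mu$. This gives a monomial $f_J$ of
degree $m-|J|$, possibly zero. For instance,
\[
(b_0\xi b_1\xi b_2\xi b_3\xi b_4)_{\{1,2,4\}}
=b_0\,\mu(\xi b_1\xi)\,b_2\,\xi\, b_3\,\mu(\xi)\,b_4 .
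\]
Since $f_J$ is multilinear in $b_0,\dots,b_m$, the formulas
\[
Df=\sum_{J\neq\emptyset}f_J,\qquad\qquad
Lf=\sum_{p=1}^{m-1}f_{\{p,p+1\}}
\]
define linear $\gB$-bimodule maps on $\bx$, both zero on $\gB$. The map
$L$ replaces one segment $\xi b_p\xi$ by $\eta(b_p)$ in all possible
ways, so it depends only on $\eta$.

\begin{lemma}\label{step}
For all $f\in\bx$ and $N\geq0$,
\[
\Phi\big(f(S_{N+1})\big)=\Phi\big((f+Df)(S_N)\big).
\]
\end{lemma}

\begin{proof}
We may take $f$ to be a monomial of positive degree. Multiplying out,
$f(S_N+X_{N+1})=\sum_J w_J$, where $w_J$ has $X_{N+1}$ in the positions
from $J$ and $S_N$ in the others. When each $S_N$ is expanded, $w_J$
becomes a sum of words. In these words each run of $J$ is a peak, because
$N+1$ is the largest index. By Lemma \ref{peak} we may replace the runs,
one after another, by their expectations. Thus
$\Phi(w_J)=\Phi(f_J(S_N))$. Now sum over $J$, noting that
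$f_\emptyset=f$.
\end{proof}

\begin{thm}[Popa]\label{CLT}
Let $(X_i)_{i\geq1}$ be monotonically independent over $\gB$ and
identically distributed, with $\Phi(X_i)=0$. Then there is a conditional
expectation $\nu:\bx\lra\gB$, depending only on the second moment
$\eta(b)=\Phi(X_ibX_i)$, such that
\[
\lim_{N\to\infty}\Phi\left(f\left(\frac{X_1+\dots+X_N}{\sqrt N}\right)\right)=\nu(f)
\]
in norm, for every $f\in\bx$. Explicitly, $\nu(f)=(e^Lf)(0)$, where the
series $e^Lf=\sum_k L^kf/k!$ has finitely many non-zero terms.
\end{thm}

\begin{proof}
By linearity, we may take $f$ to be a monomial of degree $m$. Applying
Lemma \ref{step} $N$ times gives $\Phi(f(S_N))=\big((1+D)^Nf\big)(0)$,
hence
\begin{equation}\label{binomial}
\Phi\left(f\left(\frac{S_N}{\sqrt N}\right)\right)
=\sum_{k\geq0}N^{-m/2}\binom Nk\,(D^kf)(0).
\end{equation}

Since $\mu(\xi)=0$, we have $f_J=0$ whenever $J$ has a run of length one.
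So $D-L$ lowers the degree by at least three, while $L$ lowers it by two.
It follows that
\[
D^kf=0\quad\text{if } 2k>m,\qquad\qquad D^kf=L^kf\quad\text{if } 2k=m .
\]
The scalar $N^{-m/2}\binom Nk$ tends to $0$ if $2k<m$, and to $1/k!$ if
$2k=m$. Therefore \eqref{binomial} tends to $0$ for odd $m$, and to
$L^kf/k!$ for $m=2k$. In both cases the limit is $(e^Lf)(0)$.

Finally, $L$ is a bimodule map which vanishes on $\gB$ and depends only
on $\eta$. Hence $\nu$ is a conditional expectation and depends only on
$\eta$.
\end{proof}

\begin{remark}
The selfadjointness of the $X_i$, assumed in \cite{Popa}, was not used.
Since the elements $(D^kf)(0)$ do not depend on $N$, the exact formula
\eqref{binomial} also shows that the error is $O(N^{-1})$ for monomials
of even degree and $O(N^{-1/2})$ for monomials of odd degree.
\end{remark}

\begin{remark}
Applying $L$ twice gives the fourth moment,
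\[
\nu(\xi b_1\xi b_2\xi b_3\xi)
=\eta(b_1)b_2\eta(b_3)+\tfrac12\,\eta\big(b_1\eta(b_2)b_3\big).
\]
If $\gB=\mathbb C$ and $\eta(1)=1$, then $L\xi^m=(m-1)\xi^{m-2}$ for
$m\geq2$. Hence $\nu(\xi^{2k})=(2k-1)!!/k!$, the $2k$-th moment of the
arcsine law on $[-\sqrt2,\sqrt2]$.
\end{remark}

\section{A positivity result}

We make $\bx$ a $\ast$-algebra by setting $\xi^*=\xi$, and call $\nu$
\emph{positive} if $\nu(f^*f)\geq0$ for all $f$. Two standard facts will
be used (\cite{Takesaki}, Section IV.3). A matrix $(a_{ij})\in M_n(\gB)$
is positive if and only if $\sum_{i,j}c_i^*a_{ij}c_j\geq0$ for all
$c_1,\dots,c_n\in\gB$. The map $\eta$ is completely positive if and only
if the matrix $(\eta(b_i^*b_j))$ is positive for all $n$ and all
$b_1,\dots,b_n\in\gB$.

The proof below uses the carr\'e du champ and the semigroup interpolation
familiar from the work of Bakry and \'Emery \cite{BE}.

\begin{cor}\label{positive}
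The limit $\nu$ in Theorem \ref{CLT} is positive if and only if $\eta$ is
completely positive.
\end{cor}

\begin{proof}
For $f=\sum_i b_i\xi c_i$ we have
$\nu(f^*f)=\sum_{i,j}c_i^*\eta(b_i^*b_j)c_j$, so the condition is
necessary.

Suppose that $\eta$ is completely positive. Then $\eta$, and hence $L$,
commutes with the involution. Put
\[
\Gamma(f)=L(f^*f)-(Lf)^*f-f^*(Lf).
\]
If $f$ has degree at most $d$, write $f=f(0)+\sum_i b_i\xi f_i$ with the
$f_i$ of degree less than $d$. In $\Gamma(f)$, the contractions inside
$f^*$ and inside $f$ cancel. Only those of the last $\xi$ of $f^*$ with
the first $\xi$ of $f$ remain. Factoring $(\eta(b_i^*b_j))=C^*C$ with
$C=(c_{kj})$, we obtain
\begin{equation}\label{squares}
\Gamma(f)=\sum_{i,j}f_i^*\,\eta(b_i^*b_j)\,f_j=\sum_k g_k^*g_k,
\end{equation}
where each $g_k=\sum_j c_{kj}f_j$ has degree less than $d$.

Let $\nu_t(f)=(e^{tL}f)(0)$. We show by induction on $d$ that
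$\nu_t(f^*f)\geq0$ for all $t\geq0$ and all $f$ of degree at most $d$.
The case $d=0$ is clear. For $d\geq1$, fix $f$ and $t$, and put
\[
h_s=e^{(t-s)L}f,\qquad u(s)=\nu_s(h_s^*h_s),\qquad 0\leq s\leq t .
\]
Then $u$ is a polynomial in $s$ with coefficients in $\gB$, and the
product rule gives $u'(s)=\nu_s(\Gamma(h_s))$. As $h_s$ has degree at
most $d$, \eqref{squares} and the induction hypothesis show that
$u'(s)\geq0$. Consequently
\[
\nu_t(f^*f)=u(t)\geq u(0)=\nu_t(f)^*\nu_t(f)\geq0 .
\]
Taking $t=1$ completes the proof.
\end{proof}

\begin{remark}
The corresponding statement in \cite{Popa}, Corollary 5.4, is phrased
with the condition $\eta(b^*b)\geq0$. By the first step above, this has
to be understood as complete positivity. The condition holds whenever
$\gA$ is a $\ast$-algebra containing $\gB$ as a $\ast$-subalgebra, $\Phi$
is positive and $X_1$ is selfadjoint: in that case
$\sum_{i,j}c_i^*\eta(b_i^*b_j)c_j=\Phi(y^*y)$ for $y=\sum_i b_iX_1c_i$.
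\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} M. Anshelevich and J. D. Williams, \emph{Limit theorems for
monotonic convolution and the Chernoff product formula}, arXiv:1209.4260.

\bibitem{ABT} O. Arizmendi, M. Banna and P.-L. Tseng, \emph{Quantitative
estimates for operator-valued and infinitesimal Boolean and monotone
limit theorems}, arXiv:2211.08054.

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions
hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in
Math. 1123, Springer, 1985, 177--206.

\bibitem{BPV} S. T. Belinschi, M. Popa and V. Vinnikov, \emph{On the
operator-valued analogues of the semicircle, arcsine and Bernoulli laws},
J. Operator Theory 70 (2013), no. 1; arXiv:1008.5205.

\bibitem{CP} R. Chetrite and F. Patras, \emph{Algebraic structures
underlying quantum independences: theory and applications},
arXiv:2210.09264.

\bibitem{EP} K. Ebrahimi-Fard and F. Patras, \emph{Monotone, free, and
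boolean cumulants: a shuffle algebra approach}, arXiv:1701.06152.

\bibitem{FM} U. Franz and N. Muraki, \emph{Markov property of monotone
L\'evy processes}, arXiv:math/0401390.

\bibitem{HS1} T. Hasebe and H. Saigo, \emph{The monotone cumulants}, Ann.
Inst. Henri Poincar\'e Probab. Stat. 47 (2011), 1160--1170.

\bibitem{HS2} T. Hasebe and H. Saigo, \emph{On operator-valued monotone
independence}, Nagoya Math. J. 215 (2014), 151--167; arXiv:1306.0137.

\bibitem{Jekel} D. Jekel, \emph{Operator-valued chordal Loewner chains
and non-commutative probability}, arXiv:1711.02611.

\bibitem{Lu} Y. G. Lu, \emph{An interacting free Fock space and the
arcsine law}, Probab. Math. Statist. 17 (1997), 149--166.

\bibitem{Muraki} N. Muraki, \emph{Monotonic independence, monotonic
central limit theorem and monotonic law of small numbers}, Infin. Dimens.
Anal. Quantum Probab. Relat. Top. 4 (2001), 39--58.

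\bibitem{Popa} M. Popa, \emph{A combinatorial approach to monotonic
independence over a C$^*$-algebra}, Pacific J. Math. 237 (2008),
299--325. Statements are cited from the preprint, arXiv:math/0612570.

\bibitem{Saigo} H. Saigo, \emph{A simple proof for monotone CLT},
arXiv:0912.3728.

\bibitem{Sch} M. Sch\"urmann, \emph{White Noise on Bialgebras}, Lecture
Notes in Math. 1544, Springer, 1993.

\bibitem{Skeide} M. Skeide, \emph{Independence and product systems},
arXiv:math/0308245.

\bibitem{Takesaki} M. Takesaki, \emph{Theory of Operator Algebras I},
Springer, 1979.

\end{thebibliography}

\end{document}
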